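\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\T{\mathbb T}
\def\X{\mathcal X}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\OO{\mathcal O}
\def\Lie{\mathcal L}
\def\kk{\mathfrak k}
\def\db{\bar\partial}
\def\DF{\mathrm{DF}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{The semiclassical Yau--Tian--Donaldson conjecture\\ near K\"ahler manifolds of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scalar curvature of a generalized K\"ahler structure of symplectic type is a moment map, and Goto deduced from this a Matsushima--Lichnerowicz theorem. Apostolov, Pym and Streets conjectured that a K\"ahler Poisson manifold $(X,\sigma,\alpha)$ is Poisson K-polystable exactly when every small multiple of $\sigma$ comes from a generalized K\"ahler structure of constant scalar curvature. They proved existence on K\"ahler--Einstein Fano manifolds in the anticanonical class. We prove existence on every compact K\"ahler manifold of constant scalar curvature. For nonzero multiples of $\sigma$ we also prove it for all nearby complex structures and K\"ahler classes, which may be K-unstable. If $\sigma$ pairs nontrivially with a holomorphic $2$-form, the cohomology class has to be corrected, and we give a canonical correction. We prove the converse, and uniqueness, for solutions which converge to a K\"ahler metric modulo automorphisms. We do not prove the converse without this hypothesis.
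\end{abstract}

\section{Introduction}
The existence problem for constant scalar curvature K\"ahler (cscK) metrics is well understood near a manifold which already carries one. By the theorem of Matsushima and Lichnerowicz, the reduced automorphism group of such a manifold is reductive. LeBrun and Simanca \cite{LS} showed that the Futaki invariant is the only obstruction in nearby K\"ahler classes. Sz\'ekelyhidi \cite{Sz} and Br\"onnle \cite{Br} showed that polystable small deformations are again cscK (see also \cite{Or,ST}). Behind these results is the description of the scalar curvature as a moment map \cite{Do,Fu92}.

A generalized K\"ahler structure of symplectic type on a complex manifold $X$ is a taming symplectic form $F$ such that the $(2,0)$-part of $F^{-1}$ is a holomorphic Poisson tensor. Such structures arise by deforming K\"ahler metrics \cite{Go10,Gu}. Boulanger \cite{Bo}, in the toric case, and Goto \cite{Go20} defined their scalar curvature as a moment map. We write cscGK when it is constant. In \cite{GoML}, Goto used the moment map in place of curvature identities. He showed that the associated fourth order operator is real at a cscGK structure, and obtained reductivity of the reduced automorphisms. He also obtained existence under deformation when these automorphisms are trivial. The toric case was treated in \cite{ASU}.

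Apostolov, Pym and Streets then introduced Poisson K-stability and proposed the following.

\medskip
{\sc Conjecture} \cite[Conjecture 1]{APS}. A compact K\"ahler manifold $X$ with a K\"ahler class $\alpha$ and a holomorphic Poisson tensor $\sigma$ is Poisson K-polystable if and only if, for all sufficiently small $\lambda\in\C$, the class $\alpha$ contains a cscGK structure with Poisson tensor $\lambda\sigma$.

\medskip
They proved existence when $X$ is a K\"ahler--Einstein Fano manifold and $\alpha=2\pi c_1(X)$, and they treated both directions on $\PP^2$. Their finite dimensional reduction needs a positivity property, which they derive from the Einstein equation. They caution that the conjecture may need modification in general. Indeed its case $\sigma=0$, the classical Yau--Tian--Donaldson conjecture, has since been disproved \cite{Liu}.

We prove the existence part on a neighbourhood of every cscK manifold. The idea is taken from \cite{GoML}. The moment map identity shows that the linearized scalar curvature is the imaginary part of a complex linear operator. We impose the real part as a gauge condition. The whole linearized problem is then complex linear, and the required positivity is inherited from the K\"ahler form on Goto's infinite dimensional space. No hypothesis on the Ricci tensor or on the cohomology of $X$ is needed.

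The sections are arranged as follows. Sections \ref{s:pre} and \ref{s:mom} contain the definitions and the facts about the moment map that we use. In Section \ref{s:class} we attach to $\alpha$ and a small holomorphic bivector $\sigma$ a class $\alpha_\sigma\in H^2(X,\R)$, which has the same Donaldson--Futaki invariants as $\alpha$. It equals $\alpha$ if $\sigma$ annihilates all holomorphic $2$-forms. Otherwise $\alpha$ contains no generalized K\"ahler structure with Poisson tensor $\sigma$ at all. Section \ref{s:red} reduces the cscGK equation to a finite dimensional one, which is solved in Section \ref{s:zero}. In Section \ref{s:main} we obtain our main theorem:

\medskip
{\sc Theorem} \ref{t:main}. Let $(M,J_0,\omega)$ be a compact cscK manifold. Let $X=(M,J)$ be a complex manifold with a K\"ahler class $\alpha$, where $(J,\alpha)$ is sufficiently close to $(J_0,[\omega])$. If $(X,\sigma,\alpha)$ is Poisson K-polystable, then for all sufficiently small $\lambda\neq0$ the class $\alpha_{\lambda\sigma}$ contains a cscGK structure with Poisson tensor $\lambda\sigma$.

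\medskip
The neighbourhood does not depend on $\sigma$, and $\alpha$ need not contain a cscK metric. The theorem decides exactly when the existence part of the conjecture is true as stated, with $\lambda=0$ allowed and the class uncorrected:

\medskip
{\sc Corollary} \ref{c:main}. Let $(X,\sigma,\alpha)$ be Poisson K-polystable. The cscGK structures predicted by the conjecture exist if and only if $\alpha$ contains a cscK metric and $\sigma$ annihilates all holomorphic $2$-forms.

\medskip
In the other direction we have:

\medskip
{\sc Theorem} \ref{t:conv} (abridged). Let $(X,\sigma,\alpha)$ be any compact K\"ahler Poisson manifold, with reduced automorphism group $G$. There are cscGK structures $F_\lambda\in\alpha_{\lambda\sigma}$ with Poisson tensors $\lambda\sigma$, converging modulo $G$ to a K\"ahler form as $\lambda\to0$, if and only if $\alpha$ contains a cscK metric and $G\sigma$ is closed. Such structures are unique up to the stabilizer of $\sigma$.

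\medskip
If $(X,\alpha)$ is K-polystable and $G$ is reductive, then $G\sigma$ is closed exactly when $(X,\sigma,\alpha)$ is Poisson K-polystable \cite[Proposition 1]{APS}. Our converse says nothing about solutions which stay far from every K\"ahler metric, and our existence theorem says nothing about pairs $(X,\alpha)$ far from the cscK locus. Section \ref{s:ex} gives examples, among them K-unstable surfaces with a solution for every $\lambda\ne0$.

\section{Generalized K\"ahler structures and Poisson K-stability}\label{s:pre}
\subsection{Generalized K\"ahler structures of symplectic type}
Let $M$ be a compact connected manifold of dimension $2n\ge4$. A nondegenerate $2$-form $F$ determines a bivector $P_F$ by
\[
\la P_F,\theta\ra F^n=n\,\theta\wedge F^{n-1}\qquad\text{for all $2$-forms }\theta .
\]
Up to sign $P_F$ is $F^{-1}$. It satisfies the Jacobi identity if $dF=0$.

\begin{definition}
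A \emph{generalized K\"ahler structure} (always of symplectic type) on a complex manifold $X=(M,J)$ is a symplectic form $F$ taming $J$ such that $I=-F^{-1}J^*F$ is integrable. Its \emph{Poisson tensor} is $\sigma=P_F^{2,0}$.
\end{definition}

The tensor $\sigma$ is holomorphic and Poisson \cite{Hi}, and it vanishes exactly when $F$ is K\"ahler. It differs from the tensor of \cite{APS} by a universal nonzero factor, which can be absorbed in $\lambda$.

For $a\in H^2(M,\R)$ with $a^n\neq0$, define a linear form on $H^2$ by
\[
\ell_a(y)=n\,y\,a^{n-1}/a^n .
\]
Let $X$ be of K\"ahler type and let $\sigma$ be a holomorphic bivector. We call $a$ \emph{$\sigma$-admissible} if $\ell_a([\theta])$ equals the constant $\la\sigma,\theta\ra$ for every holomorphic $2$-form $\theta$.

\begin{lemma}\label{l:gk}
Let $F$ be a symplectic form taming $J$ such that $\sigma=P_F^{2,0}$ is holomorphic. Then $F$ is a generalized K\"ahler structure and $[F]$ is $\sigma$-admissible. If $[F]$ has type $(1,1)$, then $\sigma$ annihilates all holomorphic $2$-forms.
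\end{lemma}
\begin{proof}
The bundle $T^{0,1}_I=F^{-1}\Lambda^{1,0}_J$ is spanned by the Hamiltonian vector fields of local $J$-holomorphic functions. The Poisson bracket of two such functions $f,g$ is $\sigma(df,dg)$, which is again holomorphic. Hence $T_I^{0,1}$ is involutive. The other claims follow by integrating $\la\sigma,\theta\ra F^n=n\theta\wedge F^{n-1}$.
\end{proof}

\subsection{Poisson test configurations}
We only need test configurations with smooth fibres.

\begin{definition}
A \emph{smooth Poisson test configuration} for $(X,\sigma,\alpha)$ consists of a compact complex manifold $\X$ with a K\"ahler class, a $\C^*$-equivariant holomorphic submersion $\X\to\PP^1$, and an invariant Poisson tensor tangent to the fibres. Over $\PP^1\setminus\{0\}$ it is required to be equivariantly trivial with fibre $(X,\sigma,\alpha)$.
\end{definition}

Since $\X$ is K\"ahler and $\PP^1$ is simply connected, the restriction $H^2(\X,\R)\to H^2(X,\R)$ is onto, and its kernel is spanned by the fibre class $[X]$. For a lift $A$ of a class $a$ with $a^n\ne0$, put
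\begin{equation}\label{e:DF}
\DF(\X,a)=\frac{K_{\X/\PP^1}A^n}{[X]A^n}+\frac n{n+1}\,\frac{(c_1(\X)[X]A^{n-1})\,A^{n+1}}{([X]A^n)^2}.
\end{equation}
This does not depend on the lift. For $a=\alpha$ it is the Donaldson--Futaki invariant, up to a positive factor. If $(X,\sigma,\alpha)$ is \emph{Poisson K-polystable} in the sense of \cite{APS}, then $\DF(\X,\alpha)\geq0$ for all such $\X$, with equality only if the central fibre is isomorphic to $(X,\sigma,\alpha)$. This property is all that we use. It is unchanged when $\sigma$ is multiplied by $\lambda\neq0$.

\begin{remark}
An isomorphism of the central fibre with $(X,\sigma)$ can always be chosen to preserve $\alpha$. By the Fischer--Grauert theorem the family of complex manifolds is then trivial near $0$. In a trivialization preserving $\alpha$, the central Poisson tensor lies in the closure of the $\mathrm{Aut}_0(X)$-orbit of $\sigma$, and its own orbit has the same dimension. The two orbits coincide, because $\mathrm{Aut}_0(X)$ acts on bivectors through an algebraic group \cite{Fu78}.
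\end{remark}

\section{The moment map and the Lichnerowicz operator}\label{s:mom}
Let $\B_F$ be the space of almost complex structures tamed by a symplectic form $F$. It is identified with the space of almost generalized complex structures $\mathbb J$ compatible with $F$ by
\[
\mathbb J=\begin{pmatrix}R&QF^{-1}\\-FQ&-R^*\end{pmatrix},\qquad R=-2(I+J)^{-1},\quad Q=(J-I)(I+J)^{-1}
\]
(see \cite[Section 2]{ASU}). It is a K\"ahler manifold, with complex structure $\dot{\mathbb J}\mapsto\mathbb J\dot{\mathbb J}$ and metric a positive multiple of $\int_M\mathrm{tr}(\dot{\mathbb J}^2)F^n$. Let $\Omega$ be its K\"ahler form.

\begin{theorem}[\cite{Go20}, {\cite[Section 4]{GoML}}, {\cite[Theorem 1.1]{ASU}}]\label{t:goto}
There is a real function $S(F,J)$, given by a quasilinear second order expression in $(F,J)$ and natural under diffeomorphisms, with the following property. If $h$ has mean zero and $\iota_\xi F=dh$, then
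\begin{equation}\label{e:mom}
d\Big(-\int_M h\,S(F,J)F^n\Big)=\Omega(-\Lie_\xi J,\,\cdot\,)\qquad\text{on }\B_F .
\end{equation}
On generalized K\"ahler structures, $S$ is the generalized scalar curvature of \cite{ASU,APS}.
\end{theorem}

From now on $X_0=(M,J_0)$ is a complex manifold with a cscK metric $\omega$. Types, adjoints and harmonic forms refer to $(J_0,\omega)$ unless we say otherwise. A small $\mu\in\Omega^{0,1}(T^{1,0})$ defines an almost complex structure whose $(1,0)$-forms are $\zeta+\zeta\circ\mu$, $\zeta\in\Lambda^{1,0}$. We use $\mu$ as a coordinate on $\B_\omega$.

Split $\dot J$ at $J_0$ into its symmetric and skew parts $\dot J_+$ and $\dot J_-$ for the K\"ahler metric $g$. Then $\dot I=\dot J_+-\dot J_-$, and
\[
\dot{\mathbb J}=\begin{pmatrix}\dot J_+&-\dot J_-g^{-1}\\ g\dot J_-&-\dot J_+^*\end{pmatrix}.
\]
Thus $\mathrm{tr}(\dot{\mathbb J}^2)=2|\dot J|^2$, and the complex structure is $\dot J\mapsto J_0\dot J$, that is, $\mu\mapsto i\mu$. Hence at $J_0$ the form $\Omega$ is the K\"ahler form of a multiple of the $L^2$ metric:
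\begin{equation}\label{e:pos}
\Omega(\mu,i\mu)=c_0\|\mu\|^2_{L^2},\qquad c_0>0 .
\end{equation}

For a complex function $f$, define the $(1,0)$-vector field $v_f$ by $\iota_{v_f}\omega=\db f$. Put $\D f=\db v_f$ and $L=\D^*\D$.

\begin{lemma}[cf.\ {\cite[Section 6]{GoML}}]\label{l:lin}
Let $v$ be a $(1,0)$-vector field. The derivative of $S$ at $(\omega,J_0)$ in the direction $(\Lie_{v+\bar v}\omega,\mu)$ is
\[
\dot S=c\,\mathrm{Im}\,\D^*(\mu-\db v),
\]
where $c$ is a nonzero real constant. The operator $L$ is real.
\end{lemma}
\begin{proof}
The flow of $v+\bar v$ moves $(\omega,J_0)$ in the direction $(\Lie_{v+\bar v}\omega,\db v)$ and does not change the constant $S$. So we may assume $v=0$. The Hamiltonian vector field of a real function $h$ is $v_h+\bar v_h$. Then (\ref{e:mom}) and (\ref{e:pos}) give $\int h\dot S\omega^n=c\,\mathrm{Im}(\mu,\D h)_{L^2}$ when $h$ has mean zero. This proves the formula up to an additive constant, which vanishes because both sides are local. Taking $\mu=0$ and $v=v_h$ gives $\mathrm{Im}\,Lh=0$.
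\end{proof}

Hence $\ker L$ is spanned by real Killing potentials. Let $K$ be the compact connected group of Hamiltonian isometries, with Lie algebra $\kk$. The reduced automorphism group of $X_0$ is $G=K^\C$, and it acts on tensors by push-forward. We identify $\kk$ with $\kk^*$ by the $L^2$ product of Hamiltonians.

Let $\eta$ be a small real harmonic $2$-form and put $\omega_\eta=\omega+\eta$. The form $\eta$ is $K$-invariant. The action of $K$ is Hamiltonian for $\omega_\eta$, since every cohomology class has an equivariant extension \cite{Ki}. Let $h^\eta_\xi$ be the Hamiltonian of $\xi\in\kk$ with mean zero, and put
\[
\chi_\eta(\xi)=-\int_M h_\xi^\eta\,S(\omega_\eta,J)\,\omega_\eta^n,\qquad J\in\B_{\omega_\eta}\ \text{ $K$-invariant}.
\]
The invariant $J$ form a connected set, so by (\ref{e:mom}) the choice of $J$ does not matter. Note that $\chi_0=0$.

We call $\xi$ \emph{integral} if $\exp(2\pi\xi)=1$. It then generates $\rho:\C^*\to G$ with $\rho(e^{-s})=e^{is\xi}$. Let $\X_\xi\to\PP^1$ be the product test configuration of $X_0$ defined by $\rho$.

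\begin{lemma}\label{l:fut}
For integral $\xi$, the number $\chi_\eta(\xi)$ is a positive multiple of $\DF(\X_\xi,[\omega_\eta])$.
\end{lemma}
\begin{proof}
Choose $J$ compatible with $\omega_\eta$ and write $h=h^\eta_\xi$. On compatible structures the Hermitian scalar curvature is also an equivariant moment map \cite{Do}, so it agrees with $S$ up to a constant. Thus $\chi_\eta(\xi)$ is a universal multiple of $\int h\,\mathrm{Ric}\wedge\omega_\eta^{n-1}$, where $\mathrm{Ric}$ is the Chern--Ricci form. The equivariant extensions of $\omega_\eta$ and $\mathrm{Ric}$ are given by $h$ and a constant multiple of $\Delta h$ (cf.\ \cite{Le}). Both functions have mean zero. For the corresponding lift $A$, Chern--Weil theory therefore gives $A^{n+1}=0$ and shows that $K_{\X_\xi/\PP^1}A^n$ is a universal multiple of the same integral. The sign is that of the K\"ahler case. There $-\int hS\omega^n$ and $\DF$ are both positive multiples of the slope of the K-energy along $\rho(e^{-s})^*\omega$.
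\end{proof}

\section{The deformed K\"ahler class}\label{s:class}
In this section $(X,\alpha)$ is any compact K\"ahler manifold and $\sigma$ is any holomorphic bivector. Contraction with $\sigma$ acts on $H^*(X,\C)=\bigoplus H^q(X,\Omega^p)$. Adding its complex conjugate, we obtain a real operator $N=N_\sigma$ of degree $-2$. For a real class $y$ of degree $2$ we have $Ny=2\,\mathrm{Re}\la\sigma,y^{2,0}\ra$.

The derivative of $a\mapsto\ell_a$ at $\alpha$ is the bilinear form
\[
(y,z)\mapsto n(n-1)\,yz\alpha^{n-2}/\alpha^n-\ell_\alpha(y)\ell_\alpha(z).
\]
It equals $-n$ on $(\alpha,\alpha)$, and $\alpha$ is orthogonal to the primitive classes. On these it is nondegenerate by the hard Lefschetz theorem. So $a\mapsto\ell_a$ is a diffeomorphism near $\alpha$.

\begin{definition}
If $N_\sigma$ is small on $H^2$, the \emph{deformed class} $\alpha_\sigma\in H^2(X,\R)$ is the class near $\alpha$ with
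\[
\ell_{\alpha_\sigma}=\ell_\alpha+N_\sigma\quad\text{on }H^2 .
\]
\end{definition}

This class is $\sigma$-admissible. It depends only on $\alpha$ and the pairing of $\sigma$ with holomorphic $2$-forms, and it equals $\alpha$ when this pairing is zero.

For $a\in H^2$ put
\[
\delta_a y=N(ay)-aN(y)-N(a)y .
\]
Contraction with a bivector is locally a sum of products of two odd derivations. Hence $\delta_a$ is a derivation of $H^*(X)$ of degree zero.

\begin{lemma}\label{l:ode}
The path $a=\alpha_{t\sigma}$, $0\le t\le1$, solves $\dot a=\frac12\delta_aa$.
\end{lemma}
\begin{proof}
Put $s=N(a)$ and $u=\delta_aa$. By induction on $k$,
\[
N(a^ky)=a^kN(y)+ks\,a^{k-1}y+\tbinom k2u\,a^{k-2}y+k\,a^{k-1}\delta_ay .
\]
Taking $y=1$ and $k=n+1$ gives $\ell_a(u)=-2s$. So $\delta_a$ is multiplication by $-2s$ in top degree. For $y\in H^2$, applying $\delta_a$ to $a^{n-1}y$ gives
\[
a^{n-1}\delta_ay=-2s\,a^{n-1}y-(n-1)u\,a^{n-2}y .
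\]
Substituting this in $N(a^ny)=0$, we find
\[
N(y)=s\,\ell_a(y)+\tbinom n2u\,a^{n-2}y/a^n .
\]
The right side is the derivative of $\ell_a(y)$ in the direction $u/2$.
\end{proof}

\begin{proposition}\label{p:DF}
Let $\X$ be a compact K\"ahler manifold and $\X\to\PP^1$ a holomorphic submersion having $X$ as a fibre. Suppose that $\sigma$ extends to a holomorphic bivector $\Sigma$ tangent to the fibres. Then $\DF(\X,\alpha_\sigma)=\DF(\X,\alpha)$.
\end{proposition}
\begin{proof}
Define the derivations $\delta$ on $H^*(\X)$ using $\Sigma$. They commute with restriction to $X$. We have $\delta_{[X]}=0$, since $[X]$ is represented by a form pulled back from the base. The derivation $\delta_{c_1(\X)}$ is the action of $\Sigma\cdot c_1(\X)\in H^1(\X,T_\X)$ plus its conjugate. This class vanishes, as is well known (see \cite{Gu}). Indeed, if $e^\varphi$ is the local density of a volume form, then $\partial_j\Sigma^{jk}+\Sigma^{jk}\partial_j\varphi$ is a global vector field, and its $\db$ is $\Sigma^{jk}\db\partial_j\varphi$.

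Let $A$ be a lift of $a=\alpha_{t\sigma}$. Since $\delta_Ay=\delta_yA$ in degree $2$, the derivation $\delta_A$ kills $[X]$, $c_1(\X)$ and $K_{\X/\PP^1}$. It acts on the top cohomology by a scalar $\kappa$. Thus the derivative in the direction $\delta_AA$ of each of the four intersection numbers in (\ref{e:DF}) is $\kappa$ times that number. As (\ref{e:DF}) is homogeneous of degree zero in them, its derivative vanishes. By Lemma \ref{l:ode}, $\DF(\X,\alpha_{t\sigma})$ is constant.
\end{proof}

\begin{corollary}\label{c:chi}
Let $\sigma$ be a holomorphic bivector on $X_0$ and let $[\omega_\eta]=[\omega]_\sigma$. Then $\chi_\eta=0$.
\end{corollary}
\begin{proof}
The group $K$ fixes the holomorphic $2$-forms, so averaging $\sigma$ over $K$ does not change $[\omega]_\sigma$. The average extends to every $\X_\xi$. By Lemma \ref{l:fut} and Proposition \ref{p:DF}, $\chi_\eta$ vanishes on the integral elements, and these span $\kk$.
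\end{proof}

\section{Reduction to finite dimensions}\label{s:red}
\subsection{The Kuranishi family of Poisson structures}
Let $H\subset\Omega^{0,1}(T^{1,0})$ be the space of harmonic forms, and put
\[
W=H^0(X_0,\Lambda^2T^{1,0}),\qquad V=H\oplus W .
\]
This is a unitary representation of $K$, hence a representation of $G$. Let $B\subset V$ be a small ball about $0$, which we shall shrink finitely many times. Its points are written $x=(b,\tau)$.

Kuranishi's construction \cite{Ku} gives a $K$-equivariant holomorphic map $b\mapsto\mu_b=b+O(|b|^2)$. Let $J_b$ be the almost complex structure defined by $\mu_b$. Every integrable $J$ near $J_0$ in the smooth topology is carried to some $J_b$ by a diffeomorphism isotopic to the identity, and $b\to0$ as $J\to J_0$.

We represent a bivector $\sigma$ of type $(2,0)$ for $J_b$ by the section $\hat\sigma$ of $\Lambda^2T^{1,0}$ with
\[
\hat\sigma(\zeta,\zeta')=\sigma(\zeta+\zeta\circ\mu_b,\ \zeta'+\zeta'\circ\mu_b).
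\]
For integrable $J_b$, the bivector is holomorphic if and only if $\db\hat\sigma=[\mu_b,\hat\sigma]$. It is then Poisson if and only if $[\hat\sigma,\hat\sigma]=0$. Define $\sigma_x$ as the unique solution of the linear equation
\[
\hat\sigma_x=\tau+\db^*\mathcal G[\mu_b,\hat\sigma_x],
\]
where $\mathcal G$ is the Green operator. Then $\hat\sigma_x$ is smooth, and it is holomorphic and equivariant in $x$ and linear in $\tau$. By the Hodge decomposition, every $J_b$-holomorphic bivector arises in this way, with $\tau$ its harmonic part.

Let $Z\subset B$ be the $K$-invariant analytic set on which $J_b$ is integrable and $\sigma_x$ is holomorphic and Poisson. For $x\in Z$ put $X_x=(M,J_b)$. By the stability theorem of Kodaira and Spencer \cite{KS}, $X_x$ carries a K\"ahler form tending smoothly to $\omega$ as $x\to0$. Its Hodge numbers are constant, and its harmonic forms tend to those of $X_0$. In particular, every real $(1,1)$-class on $X_x$ near $[\omega]$ is K\"ahler.

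For $\xi\in\kk$ the operator $i\xi$ is Hermitian, so $s\mapsto|e^{is\xi}x|^2$ is convex. We call $\xi$ \emph{$x$-bounded} if this function is bounded for $s\ge0$. It is then nonincreasing, and $e^{is\xi}x$ converges to a point fixed by $\xi$.

\begin{lemma}\label{l:kur}
Let $x\in Z$.
\begin{enumerate}
\item If $x'\in Gx\cap B$, then $x'\in Z$, and $(X_{x'},\sigma_{x'})$ is isomorphic to $(X_x,\sigma_x)$ by a map isotopic to the identity.
\item Let $\alpha$ be a K\"ahler class on $X_x$ near $[\omega]$. Let $\xi$ be integral and $x$-bounded, with limit $x'$. Then $(X_x,\sigma_x,\alpha)$ has a smooth Poisson test configuration $\X$ with central fibre $(X_{x'},\sigma_{x'},\alpha)$ such that $\DF(\X,a)=\DF(\X_\xi,a)$ for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $K$ acts holomorphically on the total space of the family over $Z$ and preserves the fibrewise Poisson tensor. Complex combinations of the generating vector fields also preserve this tensor, and they cover the linear action on $V$. As the fibres are compact, their flows exist as long as the base point stays in $B$. In (1), write $x'=ke^{i\xi}x$ with $k\in K$. By convexity $e^{is\xi}x\in B$ for $0\leq s\leq1$, and the claim follows.

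For (2), pull back the family by $t\mapsto\rho(t)x$ over a disc slightly larger than the unit disc. The flows trivialize it over $t\neq0$, so we can glue it to $X_x\times(\PP^1\setminus\{0\})$. We obtain an equivariant Poisson family $\pi:\X\to\PP^1$. As a smooth bundle it has clutching map $\rho|_{S^1}$. Scaling $b$ to $0$ deforms its fibrewise complex structure to that of $\X_\xi$. Thus every class of $H^2(M,\R)$ lifts to $\X$, and the intersection numbers in (\ref{e:DF}) agree.

It remains to find a K\"ahler class. The class $\alpha$ has type $(1,1)$ on every fibre, by (1) and continuity, so it is K\"ahler on every fibre. The sheaves $R^q\pi_*\OO$ are locally free quotients of the trivial bundles $H^q(M,\C)\otimes\OO$. Hence $H^1(\PP^1,R^1\pi_*\OO)=0$, and $H^2(\X,\OO)$ injects into $H^0(\PP^1,R^2\pi_*\OO)$. A lift of $\alpha$ therefore has image zero in $H^2(\X,\OO)$, so it is represented by a closed real $(1,1)$-form. Using the $\partial\db$-lemma on the fibres and a partition of unity on the base, we make this form positive on the fibres. Adding a large multiple of the Fubini--Study form makes it K\"ahler.
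\end{proof}

\subsection{Solutions modulo Killing potentials}
Let $\mathcal V$ be the space of $(1,0)$-vector fields $v$ of class $C^{3,1/2}$ such that
\begin{equation}\label{e:V}
\iota_v\omega=\beta+\db f,\qquad \beta\in\mathrm{im}\,\db^*,\quad f\perp\ker L .
\end{equation}
Given $x=(b,\tau)\in B$, a harmonic form $\eta$ and $v\in\mathcal V$, all small, put
\[
F=\omega_\eta+d\,\iota_{v+\bar v}\omega,\qquad E=P_F^{2,0}-\sigma_x ,
\]
where the $(2,0)$-part is taken for $J_b$. We regard $\hat E$ as a $(0,2)$-form $E^\flat$ through the parallel isomorphism $\flat:\Lambda^2T^{1,0}\to\Lambda^{0,2}$ given by $\omega$.

The variation of $P_\omega^{2,0}$ in the direction $\mu$ is $P_\omega(\zeta\circ\mu,\zeta')+P_\omega(\zeta,\zeta'\circ\mu)$. We scale $\flat$ so that this becomes the $(0,2)$-form $\mu\lrcorner\,\omega$, with the sign convention $(\db v)\lrcorner\,\omega=\db(\iota_v\omega)$. Let $\Pi$ be the $L^2$ projection onto $(\ker L)^\perp$. We consider the system
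\begin{equation}\label{e:sys}
\db^*E^\flat=0,\qquad \mathrm{Re}\,\D^*\db v=0,\qquad \Pi\,S(F,J_b)=0 .
\end{equation}

\begin{proposition}\label{p:ift}
For small $(x,\eta)$ the system (\ref{e:sys}) has a unique small solution $v\in\mathcal V$. It is smooth, depends smoothly on $(x,\eta)$, and is $K$-equivariant. Let $\dot v$ be its derivative at the origin in the direction $(b,\tau)\in V$, with $\eta=0$. Then
\[
\nu(b,\tau)=b-\db\dot v
\]
is complex linear, and its kernel consists of $K$-invariant vectors.
\end{proposition}
\begin{proof}
Since $L$ is real, the real and imaginary parts of $\D^*$ take values in $(\ker L)^\perp$. So the left sides of (\ref{e:sys}) define a smooth map into $\mathrm{im}\,\db^*\cap C^{1,1/2}$ and two copies of the real functions in $(\ker L)^\perp\cap C^{0,1/2}$.

Pulling back a K\"ahler structure by a diffeomorphism keeps $P_F^{2,0}=0$. Hence the linearization of $E^\flat$ is $\nu\lrcorner\,\omega-\tau^\flat$, where $\nu=b-\db\dot v$. Also $\D^*b=0$, because $\db^*b=0$. By Lemma \ref{l:lin}, the last two equations of (\ref{e:sys}) linearize to nonzero multiples of the real and imaginary parts of $\D^*\nu$. The linearized system is thus
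\begin{equation}\label{e:linsys}
\db^*(\nu\lrcorner\,\omega-\tau^\flat)=0,\qquad\D^*\nu=0 .
\end{equation}
As an operator on the pair $(\beta,f)$ of (\ref{e:V}), it is triangular with diagonal entries $-\db^*\db$ and $-L$. It is therefore invertible. The implicit function theorem gives existence and uniqueness, and uniqueness gives equivariance.

For regularity, apply $\nabla$ to the first equation of (\ref{e:sys}), and note that $S(F,J_b)\in\ker L$ is smooth. We obtain a quasilinear third order system for $v$. Its symbol at the origin is injective. Indeed, at a covector $\zeta\neq0$ the first equation forces $\iota_v\omega$ to be proportional to $\zeta^{0,1}$, and the symbol of $\D^*\db$ is nonzero on that line. Injectivity persists for $(F,J_b)$ uniformly close to $(\omega,J_0)$. Schauder theory shows that $v$ is smooth. It also shows that the linearization at each solution is invertible on every higher H\"older space, which gives smooth dependence.

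The system (\ref{e:linsys}) is complex linear in $(\dot v,b,\tau)$, so $\nu$ is complex linear. Suppose $\nu(b,\tau)=0$. Then $b$ is harmonic and exact, so $b=0$. Moreover $\db^*\tau^\flat=0$, while $\db\tau^\flat=0$ because $\nabla^{0,1}\tau=0$. Thus $\tau^\flat$ is a harmonic form, and so it is $K$-invariant.
\end{proof}

We denote the resulting symplectic form by $F_{x,\eta}$.

\begin{proposition}\label{p:int}
Let $(x,\eta)$ be small. If $x\in Z$ and $[\omega_\eta]$ is $\sigma_x$-admissible, then $F_{x,\eta}$ is a generalized K\"ahler structure on $X_x$ with Poisson tensor $\sigma_x$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:gk} it suffices to prove $E=0$. Write $F=F_{x,\eta}$, $P=P_F$ and $\sigma=\sigma_x$, and let $o(1)$ refer to the limit $(x,\eta)\to0$. Let $\nabla$ be the Levi-Civita connection of the K\"ahler form on $X_x$ chosen above. We use holomorphic indices $j,k,l,p$ on $X_x$ and let $C$ run over all indices. The Jacobi identity for $P$ gives $\sum_{\rm cyc}P^{jC}\nabla_CP^{kl}=0$. Subtracting the Jacobi identity for the holomorphic tensor $\sigma$, we get
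\[
\sum_{{\rm cyc}(j,k,l)}\big(P^{jC}\nabla_CE^{kl}+E^{jp}\nabla_p\sigma^{kl}\big)=0 .
\]
The coefficients of this linear equation for $E$ converge uniformly to those of $\sum_{\rm cyc}P_\omega^{j\bar p}\nabla_{\bar p}E^{kl}=0$ on $X_0$, which is the equation $\db E^\flat=0$. Hence
\[
\|\db E^\flat\|_{L^2}\le o(1)\|E^\flat\|_{L^2_1}.
\]
For a holomorphic $2$-form $\theta$ on $X_x$, admissibility gives
\[
\int_M\la E,\theta\ra F^n=n[\theta][F]^{n-1}-\la\sigma,\theta\ra[F]^n=0 .
\]
The space of these forms converges to that of $X_0$. So the harmonic part of $E^\flat$ has norm at most $o(1)\|E^\flat\|_{L^2}$. Finally $\db^*E^\flat=0$. The elliptic estimate for $\db+\db^*$ now gives $\|E^\flat\|_{L^2_1}\le o(1)\|E^\flat\|_{L^2_1}$, so $E=0$.
\end{proof}

\begin{remark}
Deformations of K\"ahler metrics by Poisson tensors were constructed by power series in \cite{Go10,Gu}. The slice of \cite{APS} is built from Gualtieri's series, on a fixed complex manifold with $H^{0,2}=0$. Here admissibility of the class replaces that hypothesis.
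\end{remark}

\subsection{The finite dimensional moment map}
Apply Moser's argument to the segment from $\omega_\eta$ to $F_{x,\eta}$, with the primitive $\iota_{v+\bar v}\omega$. It gives diffeomorphisms $\psi$ with $\psi^*F_{x,\eta}=\omega_\eta$, smooth in $(x,\eta)$ and equivariant. To first order at the origin, $\psi$ is the flow of $-(v+\bar v)$. Thus
\[
\Phi_\eta:B\to\B_{\omega_\eta},\qquad\Phi_\eta(x)=\psi^*J_b,
\]
is equivariant, and the derivative of $\Phi_0$ at $0$ is $\nu$. Define an equivariant map $m_\eta:B\to\kk$ by
\[
\la m_\eta(x),\xi\ra=-\int_Mh^\eta_\xi\,S(\omega_\eta,\Phi_\eta(x))\,\omega_\eta^n .
\]

\begin{proposition}\label{p:m}
There is $c_1>0$ such that the following hold for small $(x,\eta)$ and all $\xi\in\kk$.
\begin{enumerate}
\item If $\xi x=0$, then $\la m_\eta(x),\xi\ra=\chi_\eta(\xi)$.
\item At $x$ we have $\la dm_\eta(i\xi x),\xi\ra\geq c_1|\xi x|^2$.
\item $m_\eta(x)=\chi_\eta+q(x)+O((|x|+|\eta|)|x|^2)$, where $q$ is the quadratic moment map of an invariant Hermitian metric on $V$.
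\item $m_\eta(x)=0$ if and only if $S(F_{x,\eta},J_b)$ is constant.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{e:mom}),
\begin{equation}\label{e:dm}
d\la m_\eta,\xi\ra=(\Phi_\eta^*\Omega)(\xi x,\,\cdot\,).
\end{equation}
Also $m_\eta(0)=\chi_\eta$, since $\Phi_\eta(0)$ is invariant. Integrating along the segment from $0$ to $x$ gives (1).

Let $V'$ be the orthogonal complement of the invariant vectors in $V$. By (\ref{e:pos}) and Proposition \ref{p:ift}, the form $\Phi_0^*\Omega$ at $0$ restricts on $V'$ to the K\"ahler form of the Hermitian metric $c_0\|\nu(\cdot)\|^2$. Since $\xi x\in V'$ for all $x$, claim (2) follows from (\ref{e:dm}) by continuity. The invariant vectors are orthogonal to $V'$ for every invariant bilinear form, so (3) follows from Taylor's formula.

By (\ref{e:sys}) we have $S(\omega_\eta,\Phi_\eta(x))=u\circ\psi$ for a real $u\in\ker L$. The pairing $(u,\xi)\mapsto\int h_\xi^\eta\,(u\circ\psi)\,\omega_\eta^n$ of Killing potentials modulo constants with $\kk$ is close to the $L^2$ product. It is therefore nondegenerate, which proves (4).
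\end{proof}

Lemma \ref{l:kur}(1) and Propositions \ref{p:int} and \ref{p:m}(4) together give:

\begin{corollary}\label{c:red}
Let $x\in Z$ and let $[\omega_\eta]$ be $\sigma_x$-admissible. If $m_\eta$ has a zero in $Gx\cap B$, then $[\omega_\eta]$ contains a cscGK structure on $X_x$ with Poisson tensor $\sigma_x$.
\end{corollary}

\section{Zeros of the finite dimensional moment map}\label{s:zero}
The two results of this section are local forms of the Kempf--Ness theorem \cite{KN}. A version for taming forms appears in \cite{APS}, where related work of Delloque is also cited. The use of the moment map flow for such problems is due to \cite{DMS}; see also \cite{Or}. We include proofs, because we need a nonzero constant term $\chi_\eta$ and uniformity in $\eta$.

\begin{proposition}\label{p:nec}
Suppose $\chi_\eta=0$ and $m_\eta(x)=0$. Then $Gx$ is closed, and every zero of $m_\eta$ in $Gx\cap B$ lies in $Kx$.
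\end{proposition}
\begin{proof}
By Proposition \ref{p:m}(2), the function $s\mapsto\la m_\eta(e^{is\xi}x),\xi\ra$ is strictly increasing while $e^{is\xi}x\in B$, unless $\xi x=0$. It vanishes at $s=0$.

If $Gx$ is not closed, the Hilbert--Mumford criterion gives a one-parameter subgroup along which $x$ has a limit outside $Gx$. After conjugating it in its parabolic subgroup, we may assume that it is generated by some $\xi\in\kk$. Then $\xi$ is $x$-bounded and $\xi x\ne0$. But our function tends to $\chi_\eta(\xi)=0$ by Proposition \ref{p:m}(1). This is a contradiction.

If $ke^{i\xi}x$ is another zero in $B$, the function is defined on $[0,1]$ and vanishes at $s=1$. Hence $\xi x=0$.
\end{proof}

For a torus $\T\subset K$ with Lie algebra $\mathfrak t$, let $\kk^\T$ be the centralizer of $\T$ in $\kk$.

\begin{proposition}\label{p:suf}
For every small $r>0$ there is $\epsilon>0$ with the following property. If $|x|,|\eta|<\epsilon$, then $m_\eta$ has a zero of norm at most $r$ in $Gx$ in each of the following cases.
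\begin{enumerate}
\item A torus $\T\subset K$ fixes $x$, the form $\chi_\eta$ vanishes on $\mathfrak t$, and $\chi_\eta(\xi)>0$ for every $x$-bounded $\xi\in\kk^\T\setminus\mathfrak t$.
\item $\chi_\eta=0$ and $Gx$ is closed.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (2), among the points of $Gx$ of norm at most $|x|$, choose one fixed by a torus $\T\subset K$ of the largest possible dimension. No $\xi\in\kk^\T\setminus\mathfrak t$ is bounded at this point, since the limit would lie in $Gx$ and be fixed by a larger torus. So it suffices to treat case (1).

Write $m=m_\eta$, and let $\mathfrak l$ be the orthogonal complement of $\mathfrak t$ in $\kk^\T$. It is a subalgebra. By equivariance and Proposition \ref{p:m}(1), $m$ takes values in $\mathfrak l$ at points fixed by $\T$. Consider the flow
\begin{equation}\label{e:flow}
\dot g\,g^{-1}=-i\,m(gx),\qquad g(0)=1,
\end{equation}
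and put $y=gx$. The point $y$ remains fixed by $\T$, and Proposition \ref{p:m}(2) gives
\begin{equation}\label{e:dec}
\tfrac d{dt}|m(y)|^2\leq-2c_1|m(y)\,y|^2 .
\end{equation}

We first show that $|y|<r$ for all time. Let $p:V\to\C^k$ be given by homogeneous generators, of positive degree, of the ring of $G$-invariant polynomials. The only closed orbit in $p^{-1}(0)$ is the origin. By Proposition \ref{p:nec}, the function $|m_0|+|p|$ is therefore at least some $\kappa>0$ on the sphere of radius $r$. If $\epsilon<r$ is small, then $|m|+|p|$ exceeds $\kappa/2$ on that sphere and is less than $\kappa/2$ at $x$. This function does not increase along the flow, so $y$ never reaches the sphere.

Next we claim that there is $R$ such that
\begin{equation}\label{e:coer}
\la m(e^{i\xi}x),\xi\ra>0\qquad\text{whenever }\xi\in\mathfrak l,\ \ |\xi|\geq R,\ \ |e^{i\xi}x|\le r .
\end{equation}
Otherwise take counterexamples $\xi_j$ with $|\xi_j|\to\infty$ and $\zeta_j=\xi_j/|\xi_j|\to\zeta$. For $0\le s\le|\xi_j|$, convexity gives $|e^{is\zeta_j}x|\le r$, and monotonicity gives $\la m(e^{is\zeta_j}x),\zeta_j\ra\le0$. Let $j\to\infty$ and then $s\to\infty$. We find that $\zeta$ is $x$-bounded and $\chi_\eta(\zeta)\le0$, contrary to the hypothesis.

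Write $g=ke^{i\xi}$ with $k\in K$ and $\xi\in\mathfrak l$. The Gauss lemma on the symmetric space $K\backslash G$ and the equivariance of $m$ give
\[
\tfrac d{dt}\tfrac12|\xi|^2=-\la m(e^{i\xi}x),\xi\ra .
\]
By (\ref{e:coer}), $g(t)$ stays in a compact set. By (\ref{e:dec}), it has a limit point $g_\infty$ such that $\zeta=m(g_\infty x)$ fixes $g_\infty x$. Then $e^{-it\zeta}g_\infty$ also solves the differential equation in (\ref{e:flow}), and it is bounded for the same reason. Hence $\zeta=0$.
\end{proof}

\section{Existence and non-existence of cscGK structures}\label{s:main}
\begin{theorem}\label{t:main}
Let $(M,J_0,\omega)$ be a compact cscK manifold. There are neighbourhoods of $J_0$ in the smooth topology and of $[\omega]$ in $H^2(M,\R)$ with the following property. Let $J$ be a complex structure and $\alpha$ a K\"ahler class on $X=(M,J)$ in these neighbourhoods. Let $\sigma$ be a holomorphic Poisson tensor such that $(X,\sigma,\alpha)$ is Poisson K-polystable. Then for all sufficiently small $\lambda\in\C^*$ the class $\alpha_{\lambda\sigma}$ contains a cscGK structure on $X$ with Poisson tensor $\lambda\sigma$.
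\end{theorem}
\begin{proof}
Fix $r$ and $\epsilon$ as in Proposition \ref{p:suf}. Choose the neighbourhoods so that we may take $J=J_b$ with $|b|<\epsilon/2$, and so that the harmonic representative of $\alpha-[\omega]$ has norm less than $\epsilon/2$. For small $\lambda\ne0$ we then have
\[
\lambda\sigma=\sigma_x,\quad x=(b,\lambda\tau)\in Z,\qquad\alpha_{\lambda\sigma}=[\omega_\eta],\qquad|x|,|\eta|<\epsilon .
\]

Let $\xi$ be integral and $x$-bounded, and let $\X$ be the test configuration of Lemma \ref{l:kur}(2). By Lemma \ref{l:fut} and Proposition \ref{p:DF}, the number $\chi_\eta(\xi)$ is a positive multiple of
\[
\DF(\X_\xi,\alpha_{\lambda\sigma})=\DF(\X,\alpha_{\lambda\sigma})=\DF(\X,\alpha).
\]
Thus $\chi_\eta(\xi)\geq0$. If equality holds, the limit $x'$ satisfies $(X_{x'},\sigma_{x'},\alpha)\cong(X_x,\sigma_x,\alpha)$. The operator $N$ on $H^*(M,\R)$ is constant along $e^{is\xi}x$, so by continuity it is the same at $x'$. Hence $[\omega_\eta]$ is also the deformed class at $x'$. An isomorphism of triples preserves the deformed class, by Lemma \ref{l:ode}. As $|x'|\le|x|$, we may in this case replace $x$ by $x'$.

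Start with the trivial torus $\T$. Suppose that some integral $x$-bounded $\xi\in\kk^\T\setminus\mathfrak t$ has $\chi_\eta(\xi)=0$. Then replace $x$ by its limit, and $\T$ by the torus generated by $\T$ and $\xi$, which fixes the limit. The dimension of $\T$ increases, so the process stops. At that stage $\chi_\eta(\xi)>0$ for all integral $x$-bounded $\xi\in\kk^\T\setminus\mathfrak t$. Also $\chi_\eta$ vanishes on $\mathfrak t$, since both $\xi$ and $-\xi$ are $x$-bounded for $\xi\in\mathfrak t$.

Now let $\xi\in\kk^\T\setminus\mathfrak t$ be any $x$-bounded element. Choose a maximal torus whose Lie algebra contains $\mathfrak t$ and $\xi$. In this Lie algebra the $x$-bounded elements form a rational polyhedral cone, cut out by the weights of $x$. So $\xi$ is a positive combination of integral $x$-bounded elements of $\kk^\T$, not all in $\mathfrak t$. Hence $\chi_\eta(\xi)>0$. The theorem follows from Proposition \ref{p:suf}(1) and Corollary \ref{c:red}.
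\end{proof}

\begin{corollary}\label{c:main}
Let $(X,\sigma,\alpha)$ be Poisson K-polystable. The following are equivalent.
\begin{enumerate}
\item For all sufficiently small $\lambda\in\C$, the class $\alpha$ contains a cscGK structure with Poisson tensor $\lambda\sigma$.
\item The class $\alpha$ contains a cscK metric, and $\sigma$ annihilates all holomorphic $2$-forms.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1). The case $\lambda=0$ gives a cscK metric, and Lemma \ref{l:gk} for $\lambda\neq0$ gives the rest of (2). Assume (2). Then $\alpha_{\lambda\sigma}=\alpha$, and Theorem \ref{t:main} applies with $X_0=X$.
\end{proof}

\begin{theorem}\label{t:conv}
Let $X$ be a compact K\"ahler manifold with a K\"ahler class $\alpha$, a holomorphic Poisson tensor $\sigma$ and reduced automorphism group $G$. The following are equivalent.
\begin{enumerate}
\item The class $\alpha$ contains a cscK metric, and $G\sigma$ is closed in $H^0(X,\Lambda^2T^{1,0})$.
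\item For all small $\lambda\in\C$ there are cscGK structures $F_\lambda\in\alpha_{\lambda\sigma}$ with Poisson tensors $\lambda\sigma$, and $F_\lambda\to F_0$ smoothly as $\lambda\to0$.
\item There are nonzero $\lambda_j\to0$, cscGK structures $F_j\in\alpha_{\lambda_j\sigma}$ with Poisson tensors $\lambda_j\sigma$, and $g_j\in G$, such that $g_j^*F_j$ converges in $C^3$ to a smooth K\"ahler form.
\end{enumerate}
If $F_j$ and $F_j'$ are two sequences as in (3) with the same $\lambda_j$, then for large $j$ they differ by an element of $G$ fixing $\sigma$.
\end{theorem}
\begin{proof}
Assume (1), and take $X_0=X$ and $\omega\in\alpha$. We identify $W$ with $\{0\}\oplus W$. Let $[\omega_\eta]=\alpha_{\lambda\sigma}$, so that $\chi_\eta=0$ by Corollary \ref{c:chi}. For small $\lambda\ne0$, Proposition \ref{p:suf}(2) gives a zero $x_\lambda=\lambda g_\lambda\sigma$ of $m_\eta$, with $x_\lambda\to0$ as $\lambda\to0$. Then $F_\lambda=g_\lambda^*F_{x_\lambda,\eta}$ is cscGK with Poisson tensor $\lambda\sigma$.

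The vectors $g_\lambda\sigma$ stay bounded as $\lambda\to0$. Otherwise a limit of $g_\lambda\sigma/|g_\lambda\sigma|$ would be a unit vector on which all invariant polynomials of positive degree vanish. By Proposition \ref{p:m}(3) it would be a zero of $q$, which contradicts the Kempf--Ness theorem. In the same way, every limit point of $g_\lambda\sigma$ is a zero of $q$ in $G\sigma$. These zeros form a single orbit $Kg_0\sigma$. We may multiply $g_\lambda$ on the left by elements of $K$ and on the right by elements of the stabilizer of $\sigma$. So we can arrange $g_\lambda\to g_0$. Then $F_\lambda\to g_0^*\omega$, which proves (2). Clearly (2) implies (3).

Assume (3). The limit $\omega$ is a cscK metric in $\alpha$, and we take it as the base point. Let $F=g_j^*F_j$ with $j$ large, and let $[\omega_\eta]=[F]$. By Hodge theory,
\[
F=\omega_\eta+d(\beta+\bar\beta)+2i\partial\db\varphi ,
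\]
where $\beta\in\Omega^{0,1}\cap\mathrm{im}\,\db^*$ is small in $C^{3,1/2}$, and $\varphi$ is real, has mean zero and is small in $C^{4,1/2}$.

Replace $F$ by $(e^{i\xi})^*F$, and consider the projection of $\varphi$ to $\ker L$ as a function of $(\xi,F)$. It is smooth, since it is given by integrating $F$ against smooth forms depending on $\xi$. Its derivative in $\xi$ at $(0,\omega)$ is the isomorphism $\xi\mapsto h^0_\xi$. So for a suitable small $\xi$ we have $\varphi\perp\ker L$.

Define $v\in\mathcal V$ by $\iota_v\omega=\beta+\db(u+i\varphi)$, where $u\perp\ker L$ is real. The choice of $u$ does not affect $F$, and it changes $\mathrm{Re}\,\D^*\db v$ by $Lu$. We choose $u$ so that $\mathrm{Re}\,\D^*\db v=0$. Let $x\in G\lambda_j\sigma$ be the Poisson tensor of $F$. It is small because $F$ is close to $\omega$. Now $v$ is a small solution of (\ref{e:sys}), so $F=F_{x,\eta}$ and $m_\eta(x)=0$. By Corollary \ref{c:chi} and Proposition \ref{p:nec}, $Gx$ is closed. This proves (1).

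For the last claim, the limits of the two sequences are cscK metrics in $\alpha$. They differ by an element of $\mathrm{Aut}_0(X)$ \cite{BB}, hence by one of $G$, since $\mathrm{Aut}_0(X)$ is the product of $G$ and its subgroup of isometries. So we may assume that both limits are $\omega$. For large $j$, the argument above shows that $F_j$ and $F_j'$ are $G$-equivalent to $F_{x,\eta}$ and $F_{x',\eta}$, where $x,x'$ are zeros of $m_\eta$ in $G\lambda_j\sigma\cap B$. By Proposition \ref{p:nec}, $x'\in Kx$. Hence $F_j'=g^*F_j$ for some $g\in G$, and comparing Poisson tensors shows that $g$ fixes $\sigma$.
\end{proof}

\begin{remark}
Condition (1) is stronger than reductivity of the Poisson automorphisms. A Poisson tensor on $\PP^2$ vanishing on a nodal cubic has no infinitesimal automorphisms \cite[Section 7]{GoML}, but its orbit is not closed.
\end{remark}

\section{Examples without cscK metrics}\label{s:ex}
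Let $X_0$ be the blow-up of $\PP^1\times\PP^1$ at its four torus fixed points. Take a rational class in which the four exceptional curves have equal small area. It contains an extremal metric $\omega$ \cite{AP}, which is cscK because the Futaki invariant vanishes by symmetry. Here $G=(\C^*)^2$, with basic characters $e_1,e_2$. The weights of $H$ are $\pm e_1,\pm e_2$ (see \cite{RT}), and those of $W=H^0(-K_{X_0})$ are $0,\pm e_1,\pm e_2$.

The deformations of $X_0$ are unobstructed, and they have $h^0(-K)\geq5=\dim W$ by Riemann--Roch. Every holomorphic bivector on a surface is Poisson. Hence $Z=B$. There are no holomorphic $2$-forms, so admissibility is automatic.

\begin{example}
The two components of the Futaki invariant are rational functions of the class. Neither is identically zero, as one sees on the pull-back of the anticanonical class of the blow-up at a single point. So both are nonzero for a general K\"ahler class $\alpha=[\omega_\eta]$ near $[\omega]$, and $(X_0,\alpha)$ is K-unstable.

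Let $\sigma$ be the sum of two nonzero vectors in $W$ of weights $\pm e_1$ and $\pm e_2$. The $\sigma$-bounded elements form a quadrant of $\kk$. For one choice of the signs, $\chi_\eta$ is positive on this quadrant away from $0$. Proposition \ref{p:suf}(1) and Corollary \ref{c:red} then give a cscGK structure for a small multiple of $\sigma$. All nonzero multiples of $\sigma$ lie in one $G$-orbit. Therefore $\alpha$ contains a cscGK structure with Poisson tensor $\lambda\sigma$ for every $\lambda\neq0$, and none for $\lambda=0$.
\end{example}

\begin{example}
Let $x=(b,\tau)$ be small, where $b\ne0$ has weight $e_1$ and $\tau\neq0$ has weight $-e_1$. The surface $X_x$ degenerates to $X_0$ with $\DF=0$ for the class $[\omega]$. It is not isomorphic to $X_0$, since otherwise the family $t\mapsto J_{tb}$ would be locally trivial, although its Kodaira--Spencer class is $b$. So $[\omega]$ contains no cscK metric on $X_x$ \cite{BDL}. On the other hand, the orbit of $(b,\lambda\tau)$ is closed for $\lambda\neq0$. By Proposition \ref{p:suf}(2) and Corollary \ref{c:red}, the class $[\omega]$ contains a cscGK structure on $X_x$ with Poisson tensor $\lambda\sigma_x$ whenever $0<|\lambda|\le1$.
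\end{example}

\end{document}
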